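\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\xd}{\mathrm d}
\newcommand{\Ll}{\mathcal L}
\newcommand{\eu}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\ze}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Rigid and exotic graded contact manifolds}
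\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study contact structures of either parity on supermanifolds with any number of gradings and arbitrary real weights. Near the zero locus of the weight vector fields, such a structure is determined by a linear datum, whose main ingredients are a line bundle and a graded vector bundle with a pairing. We find exactly when this remains true globally. On the total space of a graded vector bundle, a given datum is realized either by one contact structure or by continuum many, up to isomorphism. The second case occurs precisely when the structure is even and the non-zero weights of the even coordinates form a non-empty set satisfying a linear relation with strictly positive coefficients. As a consequence, all complete $\N^n$-graded contact manifolds are classified. This extends Grabowski's descriptions of linear contact structures and of contact manifolds of degree 2 to every weight. We also determine which of these manifolds are first jet bundles; the odd ones always are.
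\end{abstract}

\section{Introduction}

Much of the usefulness of graded symplectic geometry comes from structure theorems which replace a supermanifold by a few vector bundles. Rothstein \cite{Ro} described even symplectic supermanifolds by pseudo-Euclidean bundles over symplectic manifolds, and Schwarz \cite{Sc} showed that the odd ones are shifted cotangent bundles. Roytenberg \cite{Roy} described symplectic N-manifolds of degrees 1 and 2, and with them Poisson structures and Courant algebroids.

The contact theory was developed by Grabowski \cite{Gr}. He proved that linear contact structures, and more generally contact $n$-vector bundles, are the canonical structures on first jets of line bundles \cite[Section 9]{Gr}. He also showed that contact manifolds of degree 2 correspond to vector bundles with a pseudo-Euclidean product taking values in a line bundle \cite[Sections 11, 12]{Gr}. Degree 1 was treated also by Mehta \cite{Me} and Vitagliano \cite{Vi}. In higher degrees, Mehta \cite[Theorem 2.9]{Me} proved that an N-manifold with a global contact form of degree $k>0$ is the product of $\R[k]$ and a symplectic N-manifold; this is the structure theorem used in the contact AKSZ formalism \cite{CMM}.

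More recently, Grabowska and Grabowski \cite{GG} studied gradings given by weight vector fields with arbitrary real weights. Grabowski and L\'opez-Gord\'on \cite{GL} obtained homogeneous Darboux theorems for contact and other Pfaffian forms in that setting. These results are local. We know of no global classification covering all non-negative weights, nor of any in the presence of weights of both signs.

Our aim is to decide, for every system of weights, whether a graded contact manifold is determined by linear data. Let $M$ be the zero locus of the weight vector fields in the body. Along $M$, the contact structure determines a degree $\kappa$ (a weight together with a parity), a line bundle $L$, and a graded vector bundle $E$ with a nondegenerate $L$-valued pairing. For $\kappa=0$ it determines also a contact structure on $M$. We call all this the \emph{linear datum}. If $\kappa\ne0$, it is realized on $\sJ^1L\oplus E$ by a form
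$$\xd z-p_i\,\xd x^i+\lambda\,,$$
where $\lambda$ is quadratic along $E$.

Global uniqueness needs a global assumption on the underlying graded manifold, since one may always pass to an open neighbourhood of $M$. We ask it to be \emph{split}, i.e.\ the total space of a graded vector bundle; this is automatic for the complete $\N^n$-gradings of \cite{Gr}. Call a datum \emph{balanced} if it is even and the non-zero weights of the even coordinates form a non-empty set $W$ with a relation $\sum_{w\in W}c_ww=0$, all $c_w>0$. Our results, stated precisely in Theorem \ref{main} and Section \ref{s:jets}, are the following:

\smallskip
-- every datum is realized on a split manifold, and it determines the graded contact manifold near $M$;

-- a datum which is not balanced is realized by exactly one split graded contact manifold, even if there are weights of both signs;

-- a balanced datum is realized by continuum many pairwise non-isomorphic ones;

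-- complete $\N^n$-graded contact manifolds of all weights are classified by their data, and for $\kappa\neq 0$ the only obstruction to being a first jet bundle lies in the degrees $\gamma$ with $2\gamma=\kappa$.

\smallskip
The first statement is a graded version of the classical neighbourhood theorems for isotropic and contact submanifolds \cite[Section 2.5]{Ge}, and it is proved by the Gray--Moser method; see \cite{LW} for proper group actions. The main point is the dichotomy in the next two statements, where the group defined by the grading does not act properly. Several ideas in the proofs are borrowed. The dilation with weights 1 and 2 was used for isotropic embeddings by Meinrenken \cite{Mei}. Lemma \ref{partition} is in the spirit of Luna's work on smooth invariants \cite{Lu}. The exotic structures are distinguished by the zero set of a contact Hamiltonian, like the dividing sets of Giroux \cite{Gi}, and they are built by the familiar device of dragging a thin finger of an open manifold along an immersed arc.

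The paper is organized as follows. Section 2 collects facts on graded manifolds and constructs invariant partitions of unity. In Section 3 we define linear data and state the main theorem. Section 4 describes the models, and Section 5 proves uniqueness near $M$. The two halves of the dichotomy are proved in Sections 6 and 7. Section 8 deals with first jet bundles and contact N-manifolds.

\section{Graded manifolds}

All supermanifolds are real, smooth, finite-dimensional and second countable. We use Deligne's sign convention, so that the Cartan calculus with even vector fields has its usual form. An even vector field, possibly time-dependent, has a flow with the same domain as the flow it induces on the body \cite{GW}.

\subsection{Weight vector fields and split manifolds}

Fix $n\ge0$ and put $G=\R^n$. \emph{Weights} are elements of $G^*$, and \emph{degrees} are elements of the group $\Gamma=G^*\times\Z_2$.

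\begin{definition}
A \emph{graded manifold} is a supermanifold $\cM$ with even vector fields $\Delta_g$, $g\in G$, such that every point has a chart in which
$$\Delta_g=\sum_aw_a(g)\,y^a\pa_{y^a}\,,\qquad w_a\in G^*\,.$$
Morphisms are required to intertwine the fields $\Delta_g$. A function or a form has \emph{degree} $(w,\epsilon)$ if it has parity $\epsilon$ and $\Ll_{\Delta_g}$ acts on it as multiplication by $w(g)$. The \emph{base} $M$ is the set of points of the body at which all $\Delta_g$ vanish. We always assume that $M$ is non-empty and connected.
\end{definition}

We write $e^g$ for the time-one flow of $\Delta_g$. Locally, $M$ is given by the vanishing of the coordinates of non-zero degree, so it is a closed, purely even submanifold. The linearized weight vector fields and the parity decompose the bundle $T=\sT\cM|_M$ as
$$T=\bigoplus_{\gamma\in\Gamma}T_\gamma\,,\qquad T_0=\sT M\,,$$
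where $\pa_y\in T_\gamma$ if $y$ has degree $\gamma$. We put
$$W=\{w\in G^*\setminus\{0\}: T_{(w,0)}\ne0\}\,.$$

A graded vector bundle $V=\bigoplus_{\gamma\ne0}V_\gamma$ over $M$ defines a graded manifold $\cV$, on which the linear coordinates along $V_\gamma$ have degree $\gamma$. Its body $Y$ is the sum of the $V_\gamma$ with $\gamma$ even, and $G$ acts on it linearly. A graded manifold is \emph{split} if it is isomorphic to some $\cV$. The following lemma is of Batchelor type; see \cite{GK} and the references there for the formal $\Z$-graded version.

\begin{lemma}\label{split}
Let $\cM$ be a graded manifold and $V=\bigoplus_{\gamma\ne0}T_\gamma$. There is an isomorphism between neighbourhoods of $M$ in $\cM$ and in $\cV$ which induces the identity on $M$ and on $T$.
\end{lemma}

\begin{proof}
We work with germs along $M$. Cover $M$ by homogeneous charts $(x_i,y_i)$, where $x_i$ denotes the coordinates of degree $0$ and $y_i$ the others. Let $\pi_i$ be the corresponding projections onto open sets $U_i\subset M$. Take a partition of unity on $M$ with compact supports in the $U_i$, pull it back by the $\pi_i$, extend by zero, and divide by the sum. This gives a partition of unity $(\rho_i)$ of degree $0$ near $M$.

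Embed $M$ in a Euclidean space. The map $\sum\rho_i\pi_i$, followed by a tubular retraction, is a retraction $\pi$ onto $M$ whose components have degree $0$. The frame $\pa_{y_i}$ trivializes $V$ over $U_i$, so $\varphi_i=(\pi,y_i)$ is a graded morphism into $\cV$ defined near $U_i$. The fibrewise sum $\sum\rho_i\varphi_i$ induces the identity on $M$ and on $T$. By the inverse function theorem it is an isomorphism near $M$.
\end{proof}

\begin{definition}
A graded manifold is \emph{contracted by $\ell\in G$} if $w(\ell)>0$ for all $w\in W$, the field $\Delta_\ell$ is complete, and for each point $q$ of the body $e^{-t\ell}q$ converges to a point of $M$ as $t\to+\infty$.
\end{definition}

The $n$-graded manifolds of \cite{Gr} have weights in $\N^n$, and their weight vector fields integrate to commuting actions of the monoid $(\R,\cdot)$. We call them \emph{complete $\N^n$-graded manifolds}. They include N-manifolds and $n$-vector bundles, and the connected ones are contracted by $\ell=(1,\dots,1)$.

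\begin{lemma}\label{extend}
If $\cM$ and $\cM'$ are contracted by $\ell$, then every germ of an isomorphism along their bases extends to an isomorphism $\cM\to\cM'$. In particular, $\cM$ is split.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, we can represent the germ by an isomorphism $\Phi_0:U\to U'$, where $U$ is a ball bundle over $M$ mapped into itself by $e^{-t\ell}$, $t\ge0$. Then $\Phi_0$ commutes with these maps. Hence the isomorphisms $e^{t\ell}\circ\Phi_0\circ e^{-t\ell}:e^{t\ell}U\to e^{t\ell}U'$ extend one another as $t$ grows. Their domains exhaust $\cM$ and their images exhaust $\cM'$. For the last claim take $\cM'=\cV$ and use Lemma \ref{split}.
\end{proof}

\subsection{Invariant partitions of unity}

We need two theorems of the alternative \cite[Section 7.8]{Sch}. Let $(w_i)$ be a finite family in $G^*$.

\smallskip\noindent
(S) Either $\sum c_iw_i=0$ for some $c_i>0$, or there is $g\in G$ such that $w_i(g)\ge0$ for all $i$ and $w_i(g)>0$ for some $i$.

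\smallskip\noindent
(M) Let $P$ be the finite, possibly empty, set of vertices of the polytope $\{c: c_i\ge0,\ \sum c_i=1,\ \sum c_iw_i=0\}$. Put $|y|^c=\prod|y_i|^{c_i}$, with $0^0=1$. If $|y|^c<\ze$ for all $c\in P$, then there is $g\in G$ with $e^{w_i(g)}|y_i|<\ze$ for all $i$.

\smallskip\noindent
The first is Stiemke's lemma. The second is Motzkin's transposition theorem for the inequalities $w_i(g)<\log(\ze/|y_i|)$, where $i$ runs over the indices with $y_i\ne0$. Note that $\beta(|y|^c)$ is a smooth invariant function of $y$ whenever $\beta$ is smooth and constant near $0$.

\begin{lemma}\label{partition}
Every cover of the body $Y$ of a split manifold by $G$-invariant open sets admits a subordinate smooth, locally finite, $G$-invariant partition of unity.
\end{lemma}

\begin{proof}
We first construct, for a given $q\in Y$, a smooth invariant function $\chi\ge0$ with $\chi(q)>0$ and with support in one member of the cover. Use homogeneous bundle coordinates $(x,y_i)$ and put $S=\{i:y_i(q)\ne0\}$. If the weights $w_i$, $i\in S$, satisfy no strictly positive relation, then by (S) some limit $\lim e^{-tg}q$ exists and has fewer non-zero fibre coordinates. Continuous invariant functions take the same value at $q$ and at this limit. By induction we may therefore assume that
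$$\sum_{i\in S}c_iw_i=0\,,\qquad c_i>0\,,$$
where $S$ may be empty. Changing signs, we assume also that $y_i(q)>0$ for $i\in S$.

Let $S'\subset S$ index a basis of $F=\operatorname{span}\{w_i:i\in S\}$, and choose a complement $F'$ of $F$ in $G^*$. Write $w_i=\sum_{j\in S'}b_{ij}w_j+w_i'$ with $w_i'\in F'$. On the set $\{y_i>0,\ i\in S\}$ we use the coordinates $x$, $(y_j)_{j\in S'}$ and
$$\eta_i=y_i\prod_{j\in S'}y_j^{-b_{ij}}\,,\qquad i\notin S'\,.$$
The annihilator of $F'$ in $G$ fixes $x$ and $\eta$, and acts transitively on the values of $(y_j)_{j\in S'}$. The annihilator of $F$ fixes $x$ and $(y_i)_{i\in S}$, and acts on $\eta_i$ with weight $w_i'$.

Let $U$ be a member of the cover containing $q$. By invariance under the first subgroup, $U$ contains all points for which $(x,(\eta_i)_{i\in S\setminus S'})$ lies in a small compact neighbourhood $K$ of its value at $q$, and $|\eta_i|<\ze$ for $i\notin S$. By invariance under the second subgroup and (M), the last condition can be replaced with $|\eta|^{c'}<\ze$ for $c'\in P$, where $P$ is formed from $(w_i')_{i\notin S}$. Put
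$$\chi=b\cdot\prod_{c'\in P}\beta(|\eta|^{c'})\,.$$
Here $b\ge0$ is a bump function of $(x,(\eta_i)_{i\in S\setminus S'})$, supported in $K$ and positive at $q$, and $\beta\ge0$ equals $1$ near $0$ and vanishes on $[\ze/2,\infty)$. The function $\prod_{S}y_i^{c_i}=\prod_{S\setminus S'}\eta_i^{c_i}$ is bounded away from $0$ over $K$. So the closure of $\{\chi\ne0\}$ in $Y$ stays in the domain of our coordinates. Thus $\chi$ extends smoothly by zero, with support in $U$.

Now choose countably many such functions $\chi_m$ with no common zero, and a smooth $\tau\ge0$ which is positive exactly on $(0,\infty)$. The invariant functions $\chi_m\cdot\tau\big(\frac1m-\sum_{j<m}\chi_j\big)$ have locally finite supports and a positive sum. Divide them by this sum.
\end{proof}

\section{Graded contact structures}

\subsection{Linear data}

As in \cite{Gr}, a \emph{contact structure} is a sheaf $C$ of one-forms, locally generated by a nowhere-vanishing even or odd form $\alpha$ such that $\xd\alpha$ is nondegenerate on $\ker\alpha$. This nondegeneracy is an open condition, checked at the points of the body. A contact structure on a graded manifold is \emph{graded} if it is preserved by all $\Ll_{\Delta_g}$.

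A graded contact structure has homogeneous local generators. Indeed, in a homogeneous chart we can normalize $\alpha$ so that the coefficient of some $\xd y^a$ is $1$. Comparing this coefficient on both sides of $\Ll_{\Delta_g}\alpha=f\alpha$ gives $f=w_a(g)$.

Consequently, $\xi=\ker\alpha|_M$ is a graded subbundle of $T$. The line bundle $L=T/\xi$ is concentrated in a single degree $\kappa=(k,\epsilon)$, the \emph{degree} of $C$. The restriction of $\xd\alpha$ to $\xi$ defines a nondegenerate $L$-valued two-form $\Omega$ on the fibres of $\xi$, independent of $\alpha$. It pairs $\xi_\gamma$ with $\xi_{\kappa-\gamma}$. Thus it is nondegenerate on
$$E=\bigoplus_{\gamma\ne0,\kappa}T_\gamma\subset\xi\,.$$
If $\kappa=0$, then $\xi_0$ is a contact distribution on $M$. If $\kappa\ne0$, then $\xi_0=\sT M$ and $\xi_\kappa\simeq\sT^*M\otimes L$.

\begin{definition}
A \emph{linear datum} $\bD$ of degree $\kappa\in\Gamma$ consists of a connected manifold $M$, a line bundle $L$ over $M$, a graded vector bundle $E=\bigoplus_{\gamma\ne0,\kappa}E_\gamma$ of finite rank, and a nondegenerate, super-skew-symmetric, $L$-valued form $\Omega$ on $E$ pairing $E_\gamma$ with $E_{\kappa-\gamma}$. If $\kappa=0$, it includes also a contact distribution $\xi_0$ on $M$, and $L=\sT M/\xi_0$.

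An \emph{isomorphism} of data is a diffeomorphism of the bases together with isomorphisms of the bundles $L$ and $E$ over it which respect all these structures.
\end{definition}

In other words, for each unordered pair $\{\gamma,\kappa-\gamma\}$ of distinct degrees other than $\{0,\kappa\}$ we choose one vector bundle $E_\gamma$, and then $E_{\kappa-\gamma}=E_\gamma^*\otimes L$. For $2\gamma=\kappa$, $\gamma\ne0$, we choose a bundle with an $L$-valued form, symplectic if $\gamma$ is even and pseudo-Euclidean if $\gamma$ is odd.

The datum determines $W$. It consists of the weights of the even part of $E$, together with $k$ if $\kappa$ is even and non-zero.

\begin{definition}
A datum is \emph{balanced} if $\kappa$ is even, $W\ne\emptyset$, and $\sum_{w\in W}c_ww=0$ for some numbers $c_w>0$.
\end{definition}

\begin{theorem}\label{main}
Let $\bD$ be a linear datum.
\begin{description}
\item[(a)] There is a split graded contact manifold with datum $\bD$. Every isomorphism between the data of two graded contact manifolds is induced by an isomorphism of neighbourhoods of their bases.
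\item[(b)] If $\bD$ is not balanced, there is exactly one split graded contact manifold with datum $\bD$, up to isomorphism. Moreover, every isomorphism between the data of two such manifolds is induced by a global isomorphism.
\item[(c)] If $\bD$ is balanced, there are exactly $2^{\aleph_0}$ isomorphism classes of split graded contact manifolds with datum $\bD$.
\end{description}
\end{theorem}

\subsection{Homogeneous contact forms}

We choose a fibre metric on $L$ and use only unit frames. An $L$-valued form on $\cV$ is then locally an ordinary form defined up to sign, so the Cartan calculus applies to it.

\begin{proposition}\label{form}
A graded contact structure $C$ of degree $\kappa$ on a split manifold $\cV$ is generated by a global $L$-valued one-form $\theta$ of degree $\kappa$ whose restriction to $T$ is the projection $T\to L$. If $C$ is given only near $M$, such a form exists near $M$.
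\end{proposition}

\begin{proof}
Along $M$, call a local $L$-valued generator \emph{positive} if it is a positive multiple of the projection $T\to L$. Since $Y$ deformation retracts onto $M$, this coorientation extends uniquely over $Y$. It is preserved by the connected group $G$, and convex combinations of positive generators are positive generators. It suffices to find a positive generator of degree $\kappa$, as we can then divide it by a function on $M$. Near $M$, we obtain one by gluing local homogeneous generators with a partition of unity pulled back from $M$.

For the global statement, let $q\in Y$. Take a homogeneous generator $\alpha$ near $q$, of some weight $w$. The stabilizer $H\subset G$ of $q$ is the annihilator of the weights of the fibre coordinates $y_i$ with $y_i(q)\ne0$. Its fixed set in $Y$ is a vector bundle over $M$, hence connected. The character by which $H$ acts on the fibres of $C$ is locally constant on this set, so $w|_H=k|_H$. Therefore $k-w$ is a linear combination of the weights of these $y_i$. Multiplying $\alpha$ by a product of real powers of the $|y_i|$, and by a sign, we get a positive generator of degree $\kappa$ near $q$.

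We may suppose that its domain $B$ is the product of an open subset of $M$ and of intervals in the even fibre coordinates. For each $v\in Y$ the set $\{g:e^gv\in B\}$ is convex, because it is defined by requiring certain $w_i(g)$ to lie in intervals. Hence, if $v$ and $e^gv$ are in $B$, so is the path $e^{tg}v$, $0\le t\le1$, and $(e^g)^*\alpha=e^{k(g)}\alpha$ near $v$. It follows that the forms $e^{k(g)}(e^{-g})^*\alpha$ on the sets $e^gB$ agree on overlaps. They define a positive generator of degree $\kappa$ on the invariant open set $G\cdot B$. We glue these generators with a partition of unity from Lemma \ref{partition}, pulled back to $\cV$.
\end{proof}

\section{Canonical models}\label{s:models}

Let $\bD$ be a datum. Put $V=E$ if $\kappa=0$. If $\kappa\ne0$, put $V=\sJ^1L\oplus E$, where $\sJ^1L=L\oplus(\sT^*M\otimes L)$ is placed in degree $\kappa$ and has the standard coordinates $(x^i,z,p_i)$. Define the \emph{dilation} $\delta_t$ of $\cV$ as multiplication by $t^2$ in degree $\kappa$ and by $t$ in all other non-zero degrees. It commutes with $G$.

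Choose a linear connection $\nabla$ on $E$ which preserves the grading. Let $\Omega^\nabla$ be the two-form on the total space of $E$ which restricts to $\Omega$ on the fibres and annihilates horizontal vectors. With $\eu$ denoting the Euler vector field of the vector bundle $E$, put
$$\lambda=\tfrac12\, i_{\eu}\Omega^\nabla\,.$$
This $L$-valued form has degree $\kappa$, vanishes along $M$, and satisfies $\delta_t^*\lambda=t^2\lambda$. Since $\Ll_\eu\Omega^\nabla=2\Omega^\nabla$, we have $\xd\lambda=\Omega$ along $M$. Define
\begin{equation}\label{model}
\theta_\bD=\begin{cases}\xd z-p_i\,\xd x^i+\lambda&\text{if }\kappa\ne0\,,\\
\alpha_M+\lambda&\text{if }\kappa=0\,,\end{cases}
\end{equation}
where $\alpha_M:\sT M\to L$ is the projection. In both cases $\theta_\bD$ is a contact form near $M$ with datum $\bD$.

\begin{proposition}\label{exist}
If $\kappa\ne0$, then $\theta_\bD$ is a contact form on all of $\cV$. If $\kappa=0$, there is a smooth invariant function $r\ge1$ on $Y$, equal to $1$ near $M$, with the following property. The map $\rho:\cV\to\cV$ which divides the even fibre coordinates by $r$ and fixes the other coordinates is a graded local diffeomorphism, and $\rho^*\theta_\bD$ is a contact form on all of $\cV$.
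\end{proposition}

\begin{proof}
The set $U\subset Y$ where $\theta_\bD$ is contact is open, invariant, and contains $M$. If $\kappa\ne0$, then $\delta_t^*\theta_\bD=t^2\theta_\bD$. So $U$ is also invariant under dilations, and $U=Y$.

Let $\kappa=0$. Choose metrics on the bundles $E_{(w,0)}$, and a smooth positive function $\ze$ on $M$ such that $U$ contains all $v=(v_w)_{w\in W}$ with $|v_w|<\ze$ for every $w$. Let $P$ be as in (M) for the family $W$, and put $t_c(v)=\ze^{-1}\prod_w|v_w|^{c_w}$. By (M), $U$ contains all points at which $t_c<1$ for every $c\in P$.

Fix $0<\eta<1/(1+|P|)$ and a smooth convex function $\beta$ on $[0,\infty)$ which vanishes near $0$ and equals $t-\eta$ for large $t$. By convexity, $\beta\ge0$, $\beta(t)\ge t-\eta$ and $t\beta'(t)-\beta(t)\le\eta$. Put
$$r=1+\sum_{c\in P}\beta(t_c)\,.$$
Then $\eu(r)=\sum t_c\beta'(t_c)<r$. On a fibre of $Y$ of dimension $s$, the Jacobian of $v\mapsto v/r(v)$ is $r^{-s}(1-\eu(r)/r)>0$, so $\rho$ is a local diffeomorphism. Finally, $t_c\circ\rho=t_c/r<1$, so $\rho(Y)\subset U$.
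\end{proof}

This proves the existence statement in Theorem \ref{main}(a). The resulting split graded contact manifold will be called the \emph{model} of $\bD$.

\section{Contact structures near the base}

The following form of Moser's argument will be used both locally and globally. We say that a form \emph{vanishes along} a submanifold if all its coefficients vanish there. This is stronger than the vanishing of its pull-back.

\begin{lemma}\label{moser}
Let $N\subset Y$ be the sum of some of the even summands of $V$, possibly $N=M$. Let $\theta_t$, $t\in[0,1]$, be a smooth family of $L$-valued contact forms of degree $\kappa$ on $\cV$. Assume that
\begin{description}
\item[(i)] the pull-back of $\dot\theta_t$ to $N$ is zero;
\item[(ii)] $\dot\theta_t$ and $\xd\dot\theta_t$ vanish along $M$.
\end{description}
Then there is a smooth family of even vector fields $X_t$, commuting with all $\Delta_g$, vanishing along $N$, and vanishing to second order along $M$, such that $\Ll_{X_t}\theta_t+\dot\theta_t$ is a multiple of $\theta_t$. For $N=M$, the same holds on a fibrewise star-shaped neighbourhood of $M$.
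\end{lemma}

\begin{proof}
Let $m_s$ be the scalar multiplication and $\eu_N$ the Euler vector field of the vector bundle $\cV\to N$. The operator
$$K\beta=\int_0^1s^{-1}\,m_s^*(i_{\eu_N}\beta)\,\xd s$$
preserves degrees and satisfies $\beta-m_0^*\beta=\xd K\beta+K\xd\beta$. Each $K\beta$ vanishes along $N$. If $\beta$ vanishes along $M$, then $K\beta$ vanishes there to second order.

As $\xd\theta_t$ is nondegenerate on $\ker\theta_t$, there is a unique even vector field $X_t$ with
\begin{equation}\label{X}
i_{X_t}\theta_t=-K\dot\theta_t\,,\qquad i_{X_t}\xd\theta_t+K\xd\dot\theta_t\equiv0\pmod{\theta_t}\,.
\end{equation}
Its components are linear combinations, with smooth coefficients, of those of $K\dot\theta_t$ and $K\xd\dot\theta_t$. Together with (ii), this gives the vanishing properties. All forms in \eqref{X} have weight $k$, so $[\Delta_g,X_t]$ solves the corresponding homogeneous equations and must be zero. By (i), $m_0^*\dot\theta_t=0$, and hence
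$$\Ll_{X_t}\theta_t+\dot\theta_t=i_{X_t}\xd\theta_t-\xd K\dot\theta_t+\dot\theta_t=i_{X_t}\xd\theta_t+K\xd\dot\theta_t\equiv0\pmod{\theta_t}\,.\qedhere$$
\end{proof}

Wherever it is defined, the flow $\Phi_t$ of $X_t$ is a graded morphism, and $\Phi_t^*\theta_t$ is an invertible multiple of $\theta_0$. It fixes $N$ and induces the identity on $T$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
It remains to prove the second statement. Identify the data of $\cM$ and $\cM'$ by the given isomorphism, and fix a metric on $L$. Lemma \ref{split} and Proposition \ref{form} give $L$-valued contact forms $\theta$ and $\theta'$ of degree $\kappa$ near $M$. Along $M$, the form $\theta$ is zero outside $T_\kappa$, and $\xd\theta$ pairs $T_\gamma$ only with $T_{\kappa-\gamma}$. On $E$ this pairing is $\Omega$.

If $\kappa=0$, then $T=\sT M\oplus E$, and on $\sT M$ the forms $\theta$, $\xd\theta$ are $\alpha_M$, $\xd\alpha_M$. If $\kappa\ne0$, then nondegeneracy shows that
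$$T_\kappa\to L\oplus(\sT^*M\otimes L)\,,\qquad v\mapsto\big(i_v\theta,\ i_v\xd\theta|_{\sT M}\big)\,,$$
is an isomorphism. The same is true for $\theta'$. In either case we obtain a graded isomorphism $T\simeq T'$ which induces the given isomorphism of data and identifies $\theta$, $\xd\theta$ with $\theta'$, $\xd\theta'$ along $M$.

By Lemma \ref{split}, we may now regard $\theta$ and $\theta'$ as forms near $M$ on the same manifold $\cV$, with $\theta'-\theta$ and $\xd\theta'-\xd\theta$ vanishing along $M$. The forms $\theta_t=\theta+t(\theta'-\theta)$, $t\in[0,1]$, are contact near $M$. Apply Lemma \ref{moser} with $N=M$. As $X_t$ vanishes on $M$, its flow exists up to time $1$ near $M$, and $\Phi_1$ is the required isomorphism.
\end{proof}

\begin{corollary}\label{contracted}
If two graded contact manifolds are contracted by the same $\ell$, then every isomorphism of their data is induced by a global isomorphism.
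\end{corollary}

\begin{proof}
Extend the germ given by Theorem \ref{main}(a) as in Lemma \ref{extend}. The extension is contact, because the flows $e^{t\ell}$ are.
\end{proof}

\section{Rigid contact structures}

A datum which is not balanced need not admit a contracting element $\ell$. We show that it is nevertheless possible to deform the contact structure, globally, to one which is homogeneous under dilations.

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $\kappa=0$, then $W=-W$. As $\bD$ is not balanced, $W$ is empty. So the body is $M$, and (a) is already a global statement.

Let $\kappa\ne0$, and let $C$ be a graded contact structure on $\cV$ with datum $\bD$. Let $\theta$ be its generator from Proposition \ref{form}.

\smallskip\noindent\emph{Step 1: the deformation.}
The terms of orders $0$ and $1$ in the Taylor expansion of $\delta_t^*\theta$ at $t=0$ are forms of degree $\kappa$. On the other hand, they are combinations, over $C^\infty(M)$, of the forms $\xd x$, $y\,\xd x$ and $\xd y$, where $y$ has a degree other than $0$ and $\kappa$. None of these has degree $\kappa$, so both terms vanish. Hence
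$$\theta_t=t^{-2}\delta_t^*\theta$$
extends smoothly to $t=0$. It has degree $\kappa$, and $\delta_t^*\theta_0=t^2\theta_0$.

Along $M$, the form $\theta$ is a combination of differentials $\xd z$ of coordinates of degree $\kappa$. The form $\xd\theta$ is there a combination of products $\xd z\,\xd x$ and $\xd y\,\xd y'$, with $y,y'$ coordinates along $E$. All these are multiplied by $t^2$ under $\delta_t$. So $\theta_t$ and $\xd\theta_t$ do not depend on $t$ along $M$, which is condition (ii) of Lemma \ref{moser}. In particular, $\theta_0$ is contact along $M$, and hence everywhere by homogeneity. For $t>0$ the form $\theta_t$ is obviously contact.

\smallskip\noindent\emph{Step 2: the choice of $N$.}
If $\kappa$ is odd, put $\ell=0$. If $\kappa$ is even, then $k\in W$, and (S) gives $\ell\in G$ which is non-negative on $W$ and positive on some $w\in W$. Nondegeneracy implies $k-w\in W\cup\{0\}$, and therefore
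$$k(\ell)=w(\ell)+(k-w)(\ell)>0\,.$$
In both cases let $N$ be the sum of the $V_{(w,0)}$ with $w(\ell)=0$. For each $q\in Y$, the point $e^{-\tau\ell}q$ converges to a point of $N$ as $\tau\to+\infty$.

Every form of degree $\kappa$ pulls back to zero on $N$. For odd $\kappa$, this is because $N$ is purely even. For even $\kappa$, it is because $\Delta_\ell$ vanishes on $N$ while $k(\ell)\ne0$. Thus condition (i) holds, and Lemma \ref{moser} gives vector fields $X_t$ on $\cV$.

\smallskip\noindent\emph{Step 3: completeness.}
Fix $s,t\in[0,1]$. The set of points of $Y$ for which the flow of $X$ exists from time $s$ to time $t$ is open, contains $N$, and is invariant under all $e^{\tau\ell}$. By Step 2 it is all of $Y$. So $\Phi_1$ is a global isomorphism from $(\cV,\theta_0)$ to $(\cV,\theta)$ which induces the identity on $\bD$.

\smallskip\noindent\emph{Step 4: comparison.}
Add the generator of $\delta_t$ to the weight vector fields. Then $(\cV,\theta_0)$ becomes a graded contact manifold with $n+1$ gradings, contracted by the new generator. Its datum is $\bD$, with the additional weight $1$ on $E$ and $2$ on $L$. By Corollary \ref{contracted}, any isomorphism between the data of two manifolds obtained in this way is induced by a global isomorphism. Together with Step 3, this proves (b).
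\end{proof}

\begin{example}
Take $n=2$ and $\sJ^1(\R^2)=\R^5$ with the form $\xd z-p_1\xd x^1-p_2\xd x^2$. Give $x^1,x^2,z,p_1,p_2$ the weights
$$(1,0),\quad(-1,0),\quad(0,1),\quad(-1,1),\quad(1,1)\,.$$
The function $x^1x^2$ is invariant, so no $\ell$ contracts this manifold. The datum is not balanced, since the second components of the weights are non-negative and not all zero. Hence every graded contact structure of this degree on $\R^5$ is isomorphic to the standard one.
\end{example}

\section{Exotic contact structures}

For $g\in G$, the set of points of the body at which $\Delta_g$ is tangent to the contact distribution is preserved by isomorphisms. The simplest example shows how it can vary.

\begin{example}
On $\R^3$ with $\Delta=x\pa_x-p\pa_p$, consider the forms
$$\alpha_0=\xd z+p\,\xd x\,,\qquad\alpha_1=\cos(xp)\,\xd z+\frac{\sin(xp)}x\,\xd x\,.$$
Both are smooth of degree $0$, both satisfy $\alpha\wedge\xd\alpha=\xd z\wedge\xd p\wedge\xd x$, and they have the same datum. The zero set of $\alpha_0(\Delta)=xp$ is connected, while that of $\alpha_1(\Delta)=\sin(xp)$ is not.
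\end{example}

\begin{proof}[Proof of Theorem \ref{main}(c)]
All split manifolds with datum $\bD$ have the same underlying graded manifold $\cV$, and there are at most $2^{\aleph_0}$ smooth $L$-valued forms on it. This gives the upper bound. For the lower bound, we will pull the model structure $C$ back by graded local diffeomorphisms which are the identity near $M$. This does not change the datum.

\smallskip\noindent\emph{Step 1: a hypersurface.}
Take a chart $U\simeq\R^d$ of $M$ with homogeneous trivializations of $L$ and $E$. Choose them so that the even fibre coordinates of $E$ come in pairs $y_j,y_j'$, of weights $a_j,k-a_j$, with $\Omega=\sum\xd y_j\wedge\xd y_j'$ on the even part. The remaining even fibre coordinates $z,p_i$ have weight $k$ and are present only if $k\ne0$.

The weight $k$ lies in the span of the $a_j$. Otherwise some $\ell$ would satisfy $k(\ell)=1$ and $a_j(\ell)=0$ for all $j$; it would be non-negative on $W$ and positive on $k\in W$, which is impossible for a balanced datum. So we may assume that $a_1,\dots,a_m$ is a basis of the span of $W$, with $m\ge1$.

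Fix $g\in G$ with $k(g)\ne0$ if $k\ne0$, and with $a_1(g)\ne0$ if $k=0$. Let $\Sigma\subset Y$ be the set on which $\Delta_g$ is tangent to the contact distribution of $C$. Modulo the $\xd x^i$, the form $\lambda$ equals $\frac12\sum(y_j\xd y_j'-y_j'\xd y_j)$ on the body. So, over $U$, the set $\Sigma$ is given by
\begin{equation}\label{Sigma}
k(g)\,z+\tfrac12\sum_j(k-2a_j)(g)\,y_jy_j'=0\,.
\end{equation}
For $k=0$ the first term is absent, and the map $\rho$ of Proposition \ref{exist} only divides the left-hand side by $r^2$. Since such an equation holds in every chart, $\Sigma$ is invariant under $\delta_t$ and contains $M$. Hence it is connected.

On $Z=\{x\in U,\ y_1,\dots,y_m>0\}\subset Y$, the group $G$ acts through a free action of $\R^m$, with the global slice
$$B=\{x\in U,\ y_1=\dots=y_m=1\}\simeq\R^b\,.$$
Thus $Z=\R^m\times B$. We have $b\ge2$, as the coordinates on $B$ include $y_1'$ and either $z$ or, if $k=0$, a coordinate on the contact manifold $M$. Equation \eqref{Sigma} can be solved on $B$ for $z$ or, if $k=0$, for $y_1'$. So $\Sigma_B=\Sigma\cap B$ is a smooth graph dividing $B$ into two half-spaces.

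\smallskip\noindent\emph{Step 2: a closed tube.}
Let $O\subset Z$ be the set where all even fibre coordinates are positive. Then $O=\R^m\times Q$, where $Q=O\cap B\simeq O/G$. For $A\subset Q$ we write $\wt A=\R^m\times A$.

In terms of $x$ and the logarithms of the fibre coordinates, $G$ and $\delta_t$, $t>0$, act on $O$ by translations. So $Q$ is an affine space on which $\delta_t$ acts by translations. As $\bD$ is balanced, there is an invariant monomial $u$ in which every even fibre coordinate has a positive real exponent. The function $\log u$ is affine on $Q$ and strictly increases along $\delta_t$. We can therefore choose affine coordinates $(s,v)\in\R\times\R^{b-1}$ on $Q$ such that
$$\delta_t(s,v)=(s+\log t,v)\,.$$
Place the origin outside $\Sigma$ and rescale $v$. By the dilation invariance of $\Sigma$, we may then assume that the tube
$$\Theta=\{s\ge0,\ |v|\le1\}$$
does not meet $\Sigma$. On $\wt\Theta$, the base point $x$ stays in a compact subset of $U$, and $u$ is bounded away from $0$. So a limit in $Y$ of points of $\wt\Theta$ lies in $O$. Consequently, $\wt\Theta$ is closed in $Y$.

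\smallskip\noindent\emph{Step 3: fingers.}
Let $\mathcal A=\{\nu_1<\nu_2<\cdots\}$ be an infinite set of positive integers. Choose disjoint closed balls $D_i\subset\{|v|<1\}$ and put $\Theta_i=\{s\ge i,\ v\in D_i\}$. The sets $\wt\Theta_i$ are disjoint, closed and locally finite in $Y$. We will modify the inclusion $Q\subset B$ on each $\Theta_i$. Fix $i$, and translate the coordinates so that $\Theta_i=\{s\ge0,\ |v|\le R\}$.

As $b\ge2$, there is an immersed arc $\zeta:[2,4]\to B$ with $\zeta(s)=(s,0)$ for $s\le3$ which meets $\Sigma_B$ exactly $\nu_i$ times, transversally and at interior points. Thicken it to an immersion
$$j:[2,4]\times\{|v|\le\ze\}\to B\,,\qquad0<\ze<R\,,$$
with $j(s,v)=(s,v)$ for $s\le3$. For this one can use a parallel normal frame and the exponential map of a metric on $B$ which is Euclidean in $(s,v)$ near $\zeta([2,3])$. If $\ze$ is small, $j^{-1}(\Sigma_B)$ consists of $\nu_i$ disjoint graphs over the $v$-disc, contained in $\{3<s<4\}$.

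Take a smooth function $0\le\chi(v)\le1$, supported in $\{|v|<R\}$ and equal to $1$ exactly on the sphere $|v|=\ze$. Take also an increasing diffeomorphism $\sigma_1:\R\to(-\infty,2)$ with $\sigma_1(s)=s$ for $s\le1$. The map
$$\sigma(s,v)=\big((1-\chi(v))\,s+\chi(v)\,\sigma_1(s),\ v\big)$$
is the identity outside $\Theta_i$, and it is a diffeomorphism of $Q$ onto
$$Q'=Q\setminus\{s\ge2,\ |v|=\ze\}\,.$$
In $Q'$, the \emph{finger} $\{s>2,\ |v|<\ze\}$ is attached to the rest only along $s=2$. Choose a diffeomorphism $\tau:(2,\infty)\to(2,4)$ which is the identity on $(2,3]$. Define $\iota:Q'\to B$ to be $j(\tau(s),v)$ on the finger and the inclusion elsewhere. Then $\iota\circ\sigma:Q\to B$ is a local diffeomorphism which agrees with the inclusion outside $\Theta_i$.

The points of $\Theta_i$ which it maps into $\Sigma_B$ form $\nu_i$ disjoint graphs over $\{|v|<\ze\}$. Let $F_i\subset\Theta_i$ consist of the lowest graph and all points above it in the $s$-direction. The set $F_i$ is connected, and its boundary in $Q$ is the lowest graph. Both $F_i$ and the graphs are closed in $Q$, because their images under $\sigma$ are closed in $Q'$.

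Performing this modification for all $i$ gives a local diffeomorphism $\psi:Q\to B$. Define $\varphi:Y\to Y$ as $\mathrm{id}\times\psi:\R^m\times Q\to\R^m\times B$ on $O$, and as the identity outside $\wt\Theta$. Since $\wt\Theta$ is closed, $\varphi$ is a well-defined equivariant local diffeomorphism, equal to the identity near $M$. We extend it to $\cV$ by leaving the odd fibre coordinates over $U$ unchanged. Then
$$C_{\mathcal A}=\varphi^*C$$
is a graded contact structure on $\cV$ with datum $\bD$.

\smallskip\noindent\emph{Step 4: recovering $\mathcal A$.}
The tangency set of $\Delta_g$ for $C_{\mathcal A}$ is $\Sigma_{\mathcal A}=\varphi^{-1}(\Sigma)$. Its components are $\Sigma$, which is the one containing $M$, and the products of $\R^m$ with the graphs from Step 3. Exactly $\nu_i$ of them lie in $\wt F_i$.

The set $\wt F=\bigcup_i\wt F_i$ is closed in $Y$ and disjoint from $\Sigma$. Its components are the $\wt F_i$, and its boundary lies in $\Sigma_{\mathcal A}$. Its complement is mapped into itself by $\delta_t$, $0\le t\le1$, and so is connected. Each component of $Y\setminus\Sigma_{\mathcal A}$ lies either in $\wt F$ or in the complement of $\wt F$. In the first case its closure misses $\Sigma$. In the second case it is a component of $(Y\setminus\wt F)\setminus\Sigma$, and its closure meets $\Sigma$ because $Y\setminus\wt F$ is connected.

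Thus $\wt F$ has an intrinsic description. It is what remains of $Y$ after removing the component of $\Sigma_{\mathcal A}$ through $M$, together with all components of $Y\setminus\Sigma_{\mathcal A}$ whose closures meet that component. Counting the components of $\Sigma_{\mathcal A}$ in each component of $\wt F$, we recover the set $\mathcal A$. An isomorphism of graded contact manifolds preserves the base and the tangency set of $\Delta_g$. So different sets $\mathcal A$ give non-isomorphic structures, and there are $2^{\aleph_0}$ such sets.
\end{proof}

For a single grading the dichotomy takes a very simple form.

\begin{corollary}
Let $n=1$. A datum has a unique split realization if it is odd, or if the non-zero weights of the even coordinates all have the same sign. In all other cases it has continuum many.
\end{corollary}

\begin{remark}
Theorem \ref{main}(c) counts the structures with a balanced datum. We do not give a complete set of invariants for them. Likewise, for manifolds which are not split, our classification concerns only the germ along the base.
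\end{remark}

\section{First jet bundles and contact N-manifolds}\label{s:jets}

We now return to the setting of \cite{Gr}, where no splitting has to be assumed.

\begin{theorem}\label{Nn}
Isomorphism classes of connected complete $\N^n$-graded contact manifolds of degree $\kappa$ are in one-to-one correspondence with isomorphism classes of linear data of degree $\kappa$ with weights in $\N^n$. Each such manifold is isomorphic to the model \eqref{model} of its datum.
\end{theorem}

\begin{proof}
These manifolds are contracted by $(1,\dots,1)$, so Corollary \ref{contracted} gives uniqueness. The model of a datum with weights in $\N^n$ is a complete $\N^n$-graded manifold. If $\kappa=0$, then $W=-W$ is empty, so the map $\rho$ of Proposition \ref{exist} is the identity.
\end{proof}

\begin{example}
For a contact N-manifold of degree 2 we have $E=E_{(1,1)}$, a bundle with an $L$-valued pseudo-Euclidean product. This is the classification of \cite[Section 11]{Gr}.

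For $n=0$ we obtain contact counterparts of the theorems of Rothstein and Schwarz. Even contact supermanifolds are classified by a contact manifold $(M,\xi_0)$ and a vector bundle over it with a pseudo-Euclidean product valued in $\sT M/\xi_0$. Every odd contact supermanifold is the first jet bundle of an odd line bundle over its body.
\end{example}

By a \emph{Lagrangian subbundle} of a symplectic or pseudo-Euclidean bundle we mean a subbundle equal to its orthogonal. The next theorem gives the exact range of the identification of graded contact manifolds with first jet bundles, among those determined by their data.

\begin{theorem}\label{jets}
Let $\cM$ be a split graded contact manifold of degree $\kappa\ne0$ whose datum is not balanced; for instance, let $\cM$ be connected and complete $\N^n$-graded, with $\kappa\ne0$. The following are equivalent.
\begin{description}
\item[(i)] $\cM$ is isomorphic to the first jet bundle of a graded line bundle over a graded manifold, with its canonical contact structure.
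\item[(ii)] Each bundle $E_\gamma$ with $2\gamma=\kappa$ has a Lagrangian subbundle.
\end{description}
In particular, \emph{(i)} holds if $\kappa$ is odd. It holds also if all weights are in $\Z^n$ and $k\notin2\Z^n$.
\end{theorem}

\begin{proof}
On a first jet bundle, the fibres of the projection onto the line bundle define an invariant Lagrangian subbundle of the contact distribution. Along $M$ it is a graded Lagrangian subbundle of $\xi$. Its component in a degree $\gamma$ with $2\gamma=\kappa$ is Lagrangian in $E_\gamma$. So (i) implies (ii).

Assume (ii). Choose one bundle from each pair $\{E_\gamma,E_{\kappa-\gamma}\}$ with $2\gamma\ne\kappa$, and a Lagrangian subbundle in each remaining $E_\gamma$. Their sum $F$ is a graded Lagrangian subbundle of $E$. It has a graded Lagrangian complement, which $\Omega$ identifies with $F^*\otimes L$. Pull $L$ back to the total space of $F$, give it degree $\kappa$, and take its first jet bundle. A grading-preserving connection on $F$ identifies this jet bundle with the split manifold of $\sJ^1L\oplus F\oplus(F^*\otimes L)$. In local coordinates its contact form is $\xd z-p_i\,\xd x^i-\pi_a\,\xd y^a$, so its datum is that of $\cM$. Theorem \ref{main}(b) now gives (i).

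In the last two cases of the statement there is no non-zero $E_\gamma$ with $2\gamma=\kappa$.
\end{proof}

For $k=(1,\dots,1)$ we recover the fact, proved in \cite[Section 9]{Gr}, that contact $n$-vector bundles are first jet bundles.

\begin{corollary}
A connected contact N-manifold of odd degree $k$ is the first jet bundle of a line bundle of degree $k$ over an N-manifold of degree less than $k/2$. One of even degree $k>0$ is a first jet bundle if and only if its middle bundle, of weight $k/2$, has a Lagrangian subbundle. This bundle is pseudo-Euclidean for $k\equiv2$ and symplectic for $k\equiv0\pmod4$.
\end{corollary}

\begin{example}
Let $M=S^2$, let $L$ be trivial, and let $E=\sT S^2$ have weight 2, with $\Omega$ the area form. The model is a contact N-manifold of degree 4. It is a first jet bundle over every disc in $S^2$, but not globally, since $\sT S^2$ has no line subbundle.
\end{example}

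\begin{remark}
In degree 1 the identification with a jet bundle is canonical \cite{Gr}. In general, the datum cannot determine the isomorphisms above uniquely. For example, consider the first jet bundle of the trivial line bundle of degree 3 over $\R^{0|3}$, with coordinates $y^1,y^2,y^3$ of degree 1. Translation by the first jet of $y^1y^2y^3$ is a non-trivial automorphism which induces the identity on the datum.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{CMM} I.~Contreras, N.~Martinez Alba, R.~A.~Mehta, Graded contact geometry and the AKSZ formalism, arXiv:2511.20789.

\bibitem{GW} S.~Garnier, T.~Wurzbacher, Integration of vector fields on smooth and holomorphic supermanifolds, \emph{Doc. Math.} \textbf{18} (2013), 519--545.

\bibitem{Ge} H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem{Gi} E.~Giroux, Convexit\'e en topologie de contact, \emph{Comment. Math. Helv.} \textbf{66} (1991), 637--677.

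\bibitem{GG} K.~Grabowska, J.~Grabowski, Graded supermanifolds and homogeneity, arXiv:2411.00537.

\bibitem{Gr} J.~Grabowski, Graded contact manifolds and contact Courant algebroids, \emph{J. Geom. Phys.} \textbf{68} (2013), 27--58; arXiv:1112.0759.

\bibitem{GL} J.~Grabowski, A.~L\'opez-Gord\'on, A Darboux classification of homogeneous Pfaffian forms on graded manifolds, arXiv:2602.04671.

\bibitem{GK} M.~V.~Guarin Escudero, A.~Kotov, The functor between two categories of $\Z$-graded manifolds, arXiv:2602.02420.

\bibitem{LW} E.~Lerman, C.~Willett, The topological structure of contact and symplectic quotients, arXiv:math/0008178.

\bibitem{Lu} D.~Luna, Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif, \emph{Ann. Inst. Fourier} \textbf{26} (1976), 33--49.

\bibitem{Me} R.~A.~Mehta, Differential graded contact geometry and Jacobi structures, \emph{Lett. Math. Phys.} \textbf{103} (2013), 729--741.

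\bibitem{Mei} E.~Meinrenken, Euler-like vector fields, normal forms, and isotropic embeddings, arXiv:2001.10518.

\bibitem{Ro} M.~Rothstein, The structure of supersymplectic supermanifolds, in: \emph{Differential Geometric Methods in Theoretical Physics}, Lecture Notes in Phys. \textbf{375}, Springer, 1991, 331--343.

\bibitem{Roy} D.~Roytenberg, On the structure of graded symplectic supermanifolds and Courant algebroids, \emph{Contemp. Math.} \textbf{315} (2002), 169--185.

\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Sc} A.~Schwarz, Geometry of Batalin--Vilkovisky quantization, \emph{Comm. Math. Phys.} \textbf{155} (1993), 249--260.

\bibitem{Vi} L.~Vitagliano, Vector bundle valued differential forms on $\N Q$-manifolds, arXiv:1406.6256.

\end{thebibliography}

\end{document}
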